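# Berry's Phases of Antiferromagnetic Spin-One Bosons at Arbitrary Anisotropy: Exact Chains of Monopoles and Their Collapse

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the sources of Berry's connection field for the ground state of $N$ antiferromagnetic spin-one bosons in one spatial mode, with the quadratic anisotropy that a field gradient induces. For a uniaxial anisotropy of either sign and any strength, we prove that the ground state is nondegenerate at every magnetic field off the axis. All topological charge therefore sits in point monopoles on the axis. An easy-plane anisotropy gives exactly $N$ unit monopoles. An easy-axis anisotropy, at large $N$, fuses the inner part of the chain into two monopoles of macroscopic charge, which absorb the whole chain above a threshold. A weak biaxial anisotropy splits the chain into $2N$ half-unit monopoles.

## I. Introduction

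A ground state carried adiabatically around a loop in parameter space acquires a geometric phase [1]. This phase is the flux of a field whose sources are the degeneracies of the state. In the space of magnetic fields $\mathbf B$ we write

$$
\mathbf A=i\langle\Psi|\nabla_{\mathbf B}\Psi\rangle,\qquad \mathbf b=\nabla_{\mathbf B}\times\mathbf A,\qquad Q=\frac1{4\pi}\oint \mathbf b\cdot d\mathbf S .
\tag{1}
$$

The Chern number is $2Q$. For $N$ free spin-one bosons, a charge $Q=N$ sits at the origin.

Wiemer and Zhou [2] asked how antiferromagnetic interactions redistribute this charge. Without anisotropy the ground state is degenerate on a series of spheres [3,4]. They associated a chain of monopoles with these spheres and noted that its profile depends on their choice of wave functions. Treating a weak field gradient in a two-level approximation, they found that each monopole spreads into a "monosegment".

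Later work on such monopoles covers a single anisotropic spin [5,6], a single spin-one atom [7], and other condensates in mean-field theory [8]. For interacting spin-one bosons, Katsura and Tasaki [9] proved that the lowest state at each fixed magnetization is unique. Their theorem requires the field to lie along the anisotropy axis, and with Zeeman terms present it does not compare different magnetizations. The axial problem also has an exact rotor form [10] and an exact solution [11]. To our knowledge, the degeneracies in the full space of fields have not been determined.

In this article we determine them for every $N$ and every uniaxial anisotropy, including that of Ref. [2]. Symmetry alone does not do this. The Hamiltonian is real in each plane containing the axis, so stable rings of degeneracy are allowed. For one sign of the anisotropy, the usual Perron–Frobenius sign structure is also frustrated. We handle that case by showing that the ground state is a polynomial hyperbolic with respect to a light cone.

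Section II defines the model, and Section III finds the monopoles for uniaxial anisotropy. Section IV treats biaxial anisotropy and Section V the large $N$ limit. The longer proofs are in the appendices.

## II. The Hamiltonian

### A. Anisotropy

With Cartesian boson operators $\hat\psi_\alpha$ and the gyromagnetic ratio absorbed into $\mathbf B$, the Hamiltonian is

$$
H=g\,\hat{\mathbf S}^2+\mathbf B\cdot\hat{\mathbf S}+h_{\alpha\beta}\hat\psi^\dagger_\alpha\hat\psi_\beta,\qquad g>0 .
\tag{2}
$$

The tensor $h$ is real and symmetric, and it stays fixed while $\mathbf B$ is varied. Adding a multiple of the identity to $h$ only shifts the energy. The uniaxial case is

$$
h=q\,(1-\mathbf n\mathbf n^T),
\tag{3}
$$

with an easy axis for $q>0$ and an easy plane for $q<0$. The gradient term of Refs. [2,4] has this form with $q>0$.

Other gradients give other tensors. In a tight isotropic harmonic trap, a field $\mathbf B+G\mathbf r$ produces at second order a positive multiple of $GG^T$. An axial quadrupole thus gives $q<0$, and a generic gradient gives three distinct eigenvalues. All theorems below concern the model (2).

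We represent states by homogeneous polynomials $f(\mathbf z)$ of degree $N$, with $\hat\psi^\dagger_\alpha=z_\alpha$ and $\hat\psi_\alpha=\partial_\alpha$. Then

$$
\hat S_\alpha=-i\epsilon_{\alpha\beta\gamma}z_\beta\partial_\gamma,\qquad
\hat{\mathbf S}^2=N(N+1)-(\mathbf z\cdot\mathbf z)\nabla^2 .
\tag{4}
$$

In the variables $w_0=z_z$ and $w_\pm=(z_x\pm iz_y)/\sqrt2$, the last operator is

$$
(\mathbf z\cdot\mathbf z)\nabla^2=\hat A^\dagger\hat A,\qquad
\hat A^\dagger=w_0^2+2w_+w_-,\qquad \hat A=\partial_0^2+2\partial_+\partial_- .
\tag{5}
$$

We write $n_0,n_\pm$ for the corresponding occupation numbers, and $\nu=0$ or $1$ for the parity of $N$.

### B. Spectrum on the axis

For (3) we take $\mathbf n$ as the $z$ axis. Let $E(M)$, for $0\le M\le N$, be the lowest energy at $\mathbf B=0$ with $S_z=\pm M$.

At fixed $S_z$, Eq. (5) gives nonpositive off-diagonal elements that connect all monomials. By the Perron–Frobenius theorem, the lowest state of each sector is unique and has positive coefficients [9]. In a field along the axis, the lowest level with $S_z=-M$ is $E(|M|)-B_zM$.

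## III. Monopoles and Berry's connection fields for uniaxial anisotropy

### A. Degeneracies and topological charges

**Theorem 1.** Let $N\geq1$ and $q\ne0$.

(a) The ground state is nondegenerate whenever $\mathbf B$ is off the axis.

(b) On the axis, it is degenerate exactly when $B_z$ is the slope of an edge of the lower convex hull of the points $(M,E(|M|))$, $-N\le M\le N$. An edge from $M'$ to $M''>M'$ gives a monopole of charge $(M''-M')/2$.

In particular, all charges are positive and they add up to $N$.

Part (a) follows from two statements that also hold for biaxial tensors. Let $h_1\le h_2\le h_3$ be the eigenvalues of $h$, with eigenvectors $\mathbf e_1,\mathbf e_2,\mathbf e_3$.

**Proposition 1.** Choose an orthonormal frame with $z$ along $\mathbf B$, and suppose that $y$ is a principal axis of $h$. If $h_{xx}\le h_{yy}$ and $h_{xz}\neq0$, the ground state is nondegenerate.

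**Proposition 2.** Let $\mathbf B\cdot\mathbf e_1=0$. Suppose that either $h_1<h_2$, or $h_1=h_2<h_3$ and $\mathbf B\cdot\mathbf e_2\ne0$. Then the ground state is nondegenerate.

These are proved in Appendices A and B.

*Proof of Theorem 1(a).* For $q<0$ we have $h_1=h_2<h_3$ and $\mathbf e_3=\mathbf n$. Choose $\mathbf e_1$ perpendicular to both $\mathbf B$ and $\mathbf n$. Then $\mathbf B\cdot\mathbf e_2\ne0$, and Proposition 2 applies.

For $q>0$ and $\mathbf B\perp\mathbf n$, Proposition 2 applies with $\mathbf e_1=\mathbf n$. This includes $\mathbf B=0$.

For $q>0$ and oblique $\mathbf B$, use the frame of Proposition 1 with $y$ perpendicular to $\mathbf n$. Then $h_{xx}=q(1-n_x^2)\le q=h_{yy}$ and $h_{xz}=-qn_xn_z\neq0$. ∎

*Proof of Theorem 1(b).* By Section II B, a degeneracy on the axis means that $E(|M|)-B_zM$ has more than one minimizer. This is the stated condition on the hull.

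To find the charge, take a sphere centered on the axis whose poles $B_z^-<B_z^+$ are nondegenerate. By part (a), the ground state is nondegenerate on the whole sphere. Along the meridian $\phi=0$ the Hamiltonian is real in the standard spin basis, so we can choose $\Psi$ real there and set $\Psi(\phi)=e^{-i\phi\hat S_z}\Psi(0)$. Then

$$
\mathbf A\cdot d\mathbf B=\langle\hat S_z\rangle\,d\phi,\qquad
Q=\tfrac12\left[M(B_z^+)-M(B_z^-)\right],
\tag{6}
$$

where $M(B_z)$ is the minimizer. This gives the stated charges. ∎

Away from these finitely many points, $\mathbf b$ is analytic and divergence free. Hence there are no monosegments at any gradient strength.

The difference from Ref. [2] arises as follows. The mixed states used there have coefficients that depend only on $|\mathbf B|$, in a frame that turns with $\mathbf B$. Near a pole of that frame, the relative phase of the two components is $e^{\pm2i\phi}$. The state is therefore discontinuous on the axis wherever both components are present, and these discontinuities are the monosegments. With $h$ fixed, the first-order coupling has a factor $\sin^2\theta$, where $\theta$ is the angle between $\mathbf B$ and $\mathbf n$. It vanishes on the axis, where the levels still cross.

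### B. Berry's phases in rotating fields

By (6), a field rotating once about the axis produces the phase

$$
\Phi_B=2\pi\langle\hat S_z\rangle=2\pi\,\frac{\partial E_{\rm gs}}{\partial B_z} \pmod{2\pi}.
\tag{7}
$$

By Theorem 1, the right side is analytic in $B_z$ for every transverse field $B_\perp>0$. It is nonincreasing, because the ground state energy $E_{\rm gs}$ is concave in $B_z$. The steps of the phase are thus rounded on every circle of nonzero radius, and they become sharp as $B_\perp\to0$.

### C. The chain for an easy plane

**Theorem 2.** For every $q<0$ and every $N$ there are exactly $N$ degeneracy points. Each is twofold and has unit charge. They lie at $B_z=\pm B_M$ for $M=\nu,\nu+2,\dots,N-2$, where

$$
g(2M+2)<B_M<g(2M+3),
\tag{8}
$$

and also at the origin if $N$ is odd.

*Proof.* Appendix C shows that

$$
g(4M+4)<E(M+2)-E(M)<g(4M+6)\qquad (N-M\text{ even}),
\tag{9}
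$$

$$
E(M)\ge E(M+1)+|q|\qquad (N-M\text{ odd}).
\tag{10}
$$

Take $B_z\ge0$. By (10), a sector with $N-M$ odd always lies strictly above the sector $M+1$. By (9), the slopes $B_M=[E(M+2)-E(M)]/2$ satisfy (8), so they are positive and strictly increasing. The hull therefore has exactly the vertices $-N,-N+2,\dots,N$, and every other point lies strictly above it. Theorem 1 completes the proof. ∎

Both bounds in (8) are sharp. The upper one is approached as $q\to0$ and the lower one as $q\to-\infty$. Over this entire range, each monopole moves by less than $g$.

## IV. Splitting of the chain by biaxial anisotropy

Now let $h_1<h_2<h_3$, and write $B_j=\mathbf B\cdot\mathbf e_j$. At any strength of $h$, Proposition 2 excludes degeneracies from the plane $B_1=0$. Proposition 1 then excludes them from the plane $B_3=0$, except on the axis $\mathbf e_1$. For weak anisotropy we can locate all of them.

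**Theorem 3.** Fix $N$, $g$ and such a tensor, and replace $h$ by $\lambda h$. For all sufficiently small $\lambda>0$ there are exactly $2N$ degeneracy points. Each is conical, has charge $1/2$, and lies in the plane $B_2=0$.

For each $S=\nu,\nu+2,\dots,N-2$, four of them lie at

$$
\mathbf B=g(2S+3)\left(\pm\sqrt{\tfrac{h_2-h_1}{h_3-h_1}}\;\mathbf e_1\pm\sqrt{\tfrac{h_3-h_2}{h_3-h_1}}\;\mathbf e_3\right)+O(\lambda).
\tag{11}
$$

For odd $N$, the remaining two lie at

$$
\mathbf B=\pm\lambda\,\tfrac{2N+3}{5}\sqrt{(h_2-h_1)(h_3-h_1)}\;\mathbf e_1+O(\lambda^2).
$$

The proof is in Appendix D. The directions in (11) are the optic axes of $h$. A generic weak gradient therefore produces four rays of monopoles, which merge into one chain in the uniaxial limit.

## V. Large $N$ limit

We return to (3) with $q>0$, the sign considered in Ref. [2]. The two-level approximation requires $Nq\ll g$. Here we take $q$ to be of order $gN$. Mean-field theory then predicts a first-order transition out of the polar state [12]. This does not decide whether the exact ground state passes through many closely spaced crossings or through just one. The next theorem shows that there is just one.

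**Theorem 4.** Fix $\eta>0$, set $q=\eta gN$, and define

$$
(m_*,\beta)=\begin{cases}(\sqrt\eta,\;2\sqrt\eta),&\eta\le1,\\ (1,\;1+\eta),&\eta>1.\end{cases}
$$

As $N\to\infty$:

(a) The two innermost monopoles lie at $B_z=\pm(\beta+o(1))\,gN$. Each has charge $(m_*+o(1))N/2$.

(b) If $\eta>1$ and $N$ is sufficiently large, these are the only monopoles, and each has charge exactly $N/2$.

(c) If $\eta\le1$ and $N$ is sufficiently large, every other monopole has charge exactly one.

The proof is in Appendix E. At finite but large $N$, a fraction $m_*$ of the total charge is thus concentrated at two points.

## VI. Conclusion

We have classified the ground state degeneracies of antiferromagnetic spin-one bosons for all particle numbers and all uniaxial anisotropies. The chain proposed in Ref. [2] survives as an exact set of point charges on the anisotropy axis. For an easy plane it always consists of $N$ unit monopoles. For an easy axis and large $N$ it contracts into two macroscopic monopoles as $q$ reaches $gN$.

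Our results are confined to the single-mode Hamiltonian. For strong biaxial anisotropy we have only the exclusions of Section IV. We do not know whether all degeneracies then remain in the plane $B_2=0$.

## Appendix A: Proof of Proposition 1

Use the monomials in $w_0,w_\pm$ as a basis. The Zeeman term is diagonal, and $-g\hat A^\dagger\hat A$ has nonpositive matrix elements. The off-diagonal part of the anisotropy is

$$
\frac{h_{xx}-h_{yy}}2\,(w_+\partial_-+w_-\partial_+)+\frac{h_{xz}}{\sqrt2}\left[(w_++w_-)\partial_0+w_0(\partial_++\partial_-)\right].
$$

After a rotation by $\pi$ about $z$ if necessary, $h_{xz}<0$. All off-diagonal elements of $H$ are then nonpositive, and the last term connects all monomials. The Perron–Frobenius theorem gives the claim. ∎

## Appendix B: Proof of Proposition 2

Zero-free regions have been used to prove uniqueness and spectral gaps for Lee–Yang spin systems, where the regions are products of discs [13,14]. Our region is a tube over a light cone. Sun [15] showed that the constant-coefficient flow $e^{-t\Box}$ preserves hyperbolicity for such cones. In our problem $\Box$ is multiplied by a function that changes sign, so we give a separate argument. It uses the localization of a hyperbolic polynomial at a multiple point [16].

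### 1. A Lorentzian form of the Hamiltonian

Shift $h$ so that $h_1=0$. In the principal frame, substitute $\mathbf z=(\xi_1,i\xi_2,i\xi_3)$. From (4),

$$
\mathcal L:=gN(N+1)-H=g\Lambda\Box+X,
$$

where derivatives are now taken with respect to $\xi$, and

$$
\Lambda=\xi_1^2-\xi_2^2-\xi_3^2,\qquad \Box=\partial_1^2-\partial_2^2-\partial_3^2,
$$

$$
X=-h_2\xi_2\partial_2-h_3\xi_3\partial_3-B_2(\xi_3\partial_1+\xi_1\partial_3)+B_3(\xi_1\partial_2+\xi_2\partial_1).
$$

The operator $\mathcal L$ is real, so it suffices to count real ground states.

Write $X=(K\xi)\cdot\nabla$. Let $C=\{\xi_1>(\xi_2^2+\xi_3^2)^{1/2}\}$, let $C_*$ be its closure without the origin, and let $e=(1,0,0)$. We claim that

$$
e^{\tau K}C_*\subset C\qquad(\tau>0).
\tag{B1}
$$

Since $X\Lambda=2h_2\xi_2^2+2h_3\xi_3^2\ge0$, a trajectory starting in $C_*$ stays there. If $\Lambda=0$ at time $\tau$, then $\Lambda=0$ throughout $[0,\tau]$. This forces $\xi_3=0$ and $h_2\xi_2=0$ on that interval. As $\xi_2^2=\xi_1^2>0$, we get $h_2=0$. Then $0=\dot\xi_3=-B_2\xi_1$ gives $B_2=0$, contrary to the hypothesis. This proves (B1).

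### 2. Stable and strict polynomials

Let $f$ be a real homogeneous polynomial.

- We call $f$ *stable* if $f>0$ on $C$ and $f$ has no zero in $\mathbb R^3+iC$. In that case $s\mapsto f(\xi+se)$ has only real roots, for every real $\xi$.
- We call $f$ *strict* if $f>0$ on $C_*$ and these roots are real and distinct whenever $\xi\notin\mathbb Re$.

We use Gårding's theorem [17] in the following form. Suppose $s\mapsto f(\xi+se)$ is real-rooted for all real $\xi$, and $f\ne0$ on an open convex cone $C'$ containing $e$. Then $f$ has no zero in $\mathbb R^3+iC'$.

It follows that strict polynomials are stable. By Hurwitz's theorem, a nonzero limit of stable polynomials is stable. By compactness, the strict polynomials of degree $N$ form an open set. This set is nonempty, since it contains $\xi_1^\nu\prod_j[\xi_1^2-r_j(\xi_2^2+\xi_3^2)]$ for distinct $r_j\in(0,1)$.

**Lemma 1.** If $p$ is stable of degree $d\ge2$, then $\Box p\ge0$ on $C$. If moreover $p$ has no zero in $\mathbb R^3+iC'$ for an open convex cone $C'\supset C_*$, then $\Box p(e)>0$.

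*Proof.* By Lorentz invariance and homogeneity, it suffices to work at $e$ with $p(e)=1$. For real $v$ we have $p(e+sv)=\prod_{j=1}^d(1+s\mu_j)$ with real $\mu_j$. The directional derivatives at $e$ therefore satisfy

$$
\partial_v^2p=\Big(\sum\mu_j\Big)^2-\sum\mu_j^2\le\Big(1-\frac1d\Big)(\partial_vp)^2 .
$$

Apply this along the second and third coordinate axes, and use $\partial_1^2p=d(d-1)$. We obtain

$$
\Box p(e)\ge\Big(1-\frac1d\Big)\left[d^2-(\partial_2p)^2-(\partial_3p)^2\right].
$$

For $v\in C$, the polynomial $p(v+se)=\prod(s+\mu_j)$ is positive for $s\ge0$, so all $\mu_j>0$. Hence

$$
\partial_vp=d\,v_1+v_2\partial_2p+v_3\partial_3p>0 .
$$

This makes the square bracket nonnegative. Under the second hypothesis the same inequality holds for $v\in C'$, which makes the bracket positive. ∎

**Lemma 2.** Let $f_t=e^{t\mathcal L}f_0$ be stable for all $t\in[t_0-\tau,t_0]$, where $\tau>0$. Then $f=f_{t_0}$ is strict.

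*Proof.* For $\xi\in C_*$, Lemma 1 and continuity give

$$
\frac{d}{dt}f_t\big(e^{(t_0-t)K}\xi\big)=g\,(\Lambda\Box f_t)\big(e^{(t_0-t)K}\xi\big)\ge0 .
$$

By (B1), $f(\xi)\ge f_{t_0-\tau}(e^{\tau K}\xi)>0$. So $f$ is positive on $C_*$, and hence on a slightly wider open circular cone $C'$. By Gårding's theorem, it has no zero in $\mathbb R^3+iC'$.

Suppose that $s\mapsto f(\xi_*+se)$ has a multiple root at $s=0$, for some real $\xi_*\ne0$. Since $f\ne0$ on $\pm C_*$, we have $\Lambda(\xi_*)<0$. Let

$$
p(y)=\lim_{\delta\downarrow0}\delta^{-d}f(\xi_*+\delta y)
$$

be the lowest nonzero Taylor term at $\xi_*$. By Hurwitz's theorem, $p$ has no zero in $\mathbb R^3+iC'$. In particular $p(e)\ne0$, so $d$ is the multiplicity of the root and $d\ge2$. Lemma 1, applied to $p/p(e)$, gives $\Box p(e)/p(e)>0$.

The operator $\mathcal L$ lowers the order of vanishing at $\xi_*$ by at most two. The Taylor term of degree $d-2k$ in $\mathcal L^kf$ is $(g\Lambda(\xi_*)\Box)^kp$. Expanding $f_{t_0-\delta^2}=e^{-\delta^2\mathcal L}f$, we find

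$$
\lim_{\delta\downarrow0}\delta^{-d}f_{t_0-\delta^2}(\xi_*+\delta se)=\sum_{2k\le d}\frac{(g|\Lambda(\xi_*)|)^k}{k!}\,(\Box^kp)(e)\,s^{d-2k}.
$$

For small $\delta$ the polynomials on the left have only real roots, so the same holds for the limit. But the limit is proportional to $s^d+cs^{d-2}+\cdots$ with $c>0$. The squares of its roots then sum to $-2c<0$, a contradiction. ∎

### 3. Uniqueness

Let $\mathcal G$ be the real ground space and $P$ the spectral projection onto it. The strict polynomials form a nonempty open set, so one of them, $f_0$, has $Pf_0\ne0$.

The polynomial $e^{t\mathcal L}f_0$ is strict for all $t\ge0$. Indeed, at a first time where this failed it would still be stable, and Lemma 2 would make it strict. Rescaling and letting $t\to\infty$, we see that $Pf_0$ is stable.

Let $\mathcal U$ be the set of nonzero $f\in\mathcal G$ for which $f$ or $-f$ is stable. It is nonempty and closed in $\mathcal G\setminus\{0\}$. It is also open: on $\mathcal G$ the evolution is multiplication by a positive number, so Lemma 2 makes every stable ground state strict.

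If $\dim\mathcal G\ge2$, then $\mathcal G\setminus\{0\}$ is connected and must equal $\mathcal U$. But such a space contains a nonzero polynomial vanishing at $e$, which is not in $\mathcal U$. Hence $\dim\mathcal G=1$. ∎

## Appendix C: Comparison of magnetization sectors

Set $g=1$ and $\varepsilon=q/g$. On the real unit sphere, a state with $S_z=M\ge0$ has the form $\sin^M\!\theta\,e^{iM\varphi}u(x)$, where $x=\cos\theta$ and $u$ has the parity of $N-M$. The operator $n_0$ acts on $u$ as $x(1-x^2)\partial_x+(N-M)x^2$. At zero field the Hamiltonian therefore acts as

$$
H_Mu=-(1-x^2)u''+\left[2(M+1)-\varepsilon(1-x^2)\right]xu'+\left[M(M+1)+\varepsilon N-\varepsilon(N-M)x^2\right]u .
\tag{C1}
$$

This operator is symmetric on $[-1,1]$ with the weight $W_M=(1-x^2)^Me^{\varepsilon x^2/2}$.

The lowest state $u_M$ is positive on $(0,1)$, by Section II B. For any smooth $v$ of the same parity that is positive on $(0,1)$, symmetry gives

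$$
E(M)=\frac{\int_0^1W_Mu_M\,H_Mv\,dx}{\int_0^1W_Mu_M\,v\,dx}.
\tag{C2}
$$

Thus $E(M)$ is a weighted average of $H_Mv/v$, as in Barta's inequality.

Now let $\varepsilon<0$. For even $N-M$ we claim that $u_M'\le0$ on $[0,1]$. The function $J=(1-x^2)W_Mu_M'$ vanishes at $0$ and at $1$, and

$$
J'=W_Mu_M\left[\text{const}+|\varepsilon|(N-M)x^2\right].
$$

The bracket is nondecreasing, so $J'$ changes sign at most once, from negative to positive. Hence $J\le0$, as claimed.

Direct substitution in (C1) gives three identities:

$$
\begin{aligned}
H_{M+2}v&=H_Mv+(4M+6)v+4xv'+2\varepsilon x^2v,\\
H_M[(1-x^2)v]&=(1-x^2)H_{M+2}v-(4M+4)v,\\
H_M(xv)&=x\left[H_{M+1}v-2v'/x-\varepsilon v\right].
\end{aligned}
$$

Insert them in (C2) as follows.

- For even $N-M$, the first with $v=u_M$ gives the upper bound in (9).
- For even $N-M$, the second with $v=u_{M+2}$ gives the lower bound in (9).
- For odd $N-M$, the third with $v=u_{M+1}$ gives (10). ∎

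## Appendix D: Proof of Theorem 3

At $\lambda=0$, the degeneracies are the spheres $|\mathbf B|=g(2S+3)$ and, for odd $N$, the origin. Outside fixed neighborhoods of these sets the gap is bounded below, so it stays open for small $\lambda$.

**The spheres.** Near a sphere, the states $|S,-S\rangle$ and $|S+2,-S-2\rangle$, quantized along $\mathbf B$, are separated from all others. Complete $\mathbf B/|\mathbf B|$ to a local orthonormal frame with vectors $\mathbf e',\mathbf e''$, and put

$$
\tau=(\mathbf e'+i\mathbf e'')\cdot h\,(\mathbf e'+i\mathbf e'').
$$

Analytic perturbation theory gives a smooth $2\times2$ Hamiltonian. Its diagonal entries differ by $2[|\mathbf B|-g(2S+3)]+O(\lambda)$. Its off-diagonal entry, up to conjugation, is $\lambda[c\tau+O(\lambda)]$. The constant $c$ is nonzero, because it is proportional to a matrix element of $w_-\partial_+$ between two polynomials with positive coefficients.

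The function $\tau$ vanishes exactly when $h$ is isotropic on the plane normal to $\mathbf B$. This happens in the four directions of (11). At such a direction take $\mathbf e''=\mathbf e_2$. A tilt of $\mathbf B$ by small angles $(\delta',\delta'')$ changes $\tau$ by

$$
\pm2(\delta'+i\delta'')\sqrt{(h_2-h_1)(h_3-h_2)},
$$

so the zero is nondegenerate. Divide the off-diagonal entry by $\lambda$. The implicit function theorem and compactness then give exactly four conical points near the sphere.

Complex conjugation combined with a rotation by $\pi$ about $\mathbf e_2$ reverses $B_2$. Local uniqueness therefore places each point in the plane $B_2=0$. Rotations by $\pi$ about the principal axes permute the four points, so their charges are equal. Their total is $(S+2)-S=2$, so each has charge $1/2$.

**The origin, for odd $N$.** In the lowest triplet $z_\alpha(\mathbf z\cdot\mathbf z)^{(N-1)/2}$, the anisotropy acts as $ch$ plus a constant, now with $c=(2N+3)/5$. Near the origin the gap is at least $|\mathbf B|-O(\lambda)$, so we may set $\mathbf B=\lambda\mathbf B'$ with $\mathbf B'$ bounded. The effective Hamiltonian is $\lambda[T+O(\lambda)]$, where $T=ch+\mathbf B'\cdot\mathbf S$ is a $3\times3$ matrix.

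If the lowest eigenvalue $E$ of $T$ is degenerate, then $T-E=vv^\dagger$ for some vector $v$. The imaginary part shows that $\mathbf B'$ is proportional to $\mathrm{Re}\,v\times\mathrm{Im}\,v$. The real part shows that $ch-E$ is positive semidefinite and annihilates $\mathbf B'$. Since $\mathbf B'=0$ gives no degeneracy, $\mathbf B'\parallel\mathbf e_1$ and $E=ch_1$. The remaining $2\times2$ block then requires $B'^2=c^2(h_2-h_1)(h_3-h_1)$.

At these two points the crossing states are $\mathbf e_1$ and $\alpha\mathbf e_2+i\alpha'\mathbf e_3$, with $\alpha,\alpha'$ real and nonzero. Changing $B_1'$ separates them linearly. The components $B_2'$ and $B_3'$ couple them with nonzero real and imaginary matrix elements, respectively. Both points are therefore conical and persist for small $\lambda$. By the same symmetries as before, they lie in $B_2=0$ and share the total charge $1$ equally.

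The total number of points is $4\lfloor N/2\rfloor+2\nu=2N$. ∎

## Appendix E: Proof of Theorem 4

Set $g=1$, $\varepsilon=\eta N$ and $m=M/N$. The ground state at $\mathbf B=0$ is unique by Proposition 2, so it has $M=0$. By Theorem 1, the innermost positive monopole lies at the minimum of

$$
R(M)=\frac{E(M)-E(0)}{M},\qquad 1\le M\le N .
$$

Its charge is $M_*/2$, where $M_*$ is the largest minimizer.

Because $u_M$ has no zero in $(0,1)$, $E(M)$ is the minimum of the Rayleigh quotient of (C1) over functions of its parity. We use two forms of this quotient. Put

$$
s=1-x^2,\qquad D=\varepsilon(N+\tfrac32),\qquad \kappa^2=D+\varepsilon^2/4 .
$$

The substitution $u=s^{-M/2}e^{-\varepsilon x^2/4}\chi$ gives the rotor form [10]:

$$
\frac{\int\left[s\chi'^2+(M^2/s+V)\chi^2\right]dx}{\int\chi^2dx},\qquad V=-\varepsilon+Ds+\frac{\varepsilon^2}4s(1-s).
\tag{E1}
$$

For any real $a$, the substitution $u=e^{ax^2/2}w$ gives

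$$
\frac{\int\Omega\left[sw'^2+\ell_aw^2\right]dx}{\int\Omega w^2dx},\qquad \Omega=s^Me^{(a+\varepsilon/2)x^2},
\tag{E2}
$$

where

$$
\ell_a=M(M+1)+\varepsilon N-a+\left[(2M+3)a-a(a+\varepsilon)-\varepsilon(N-M)\right]x^2+a(a+\varepsilon)x^4 .
$$

### 1. The innermost monopole

*The sector $M=0$.* In (E1), take $|\chi|=|x|^{\kappa+1/2}$ with the parity of $N$, and use $V\le-\varepsilon+\kappa^2s$. For $\kappa\ge3$ this gives

$$
0\le E(0)\le-\varepsilon+\frac{(\kappa+1/2)^2}{\kappa}+\frac{\kappa^2}{\kappa+2}\le2\kappa-\varepsilon=O(N).
\tag{E3}
$$

*Upper bound.* For even $N-M$, the Fock state with $n_0=0$ has energy $M^2+N+\varepsilon N$. Taking $M=m_*N+O(1)$ gives $\min R\le(\beta+o(1))N$.

*Small $M$.* With $a=\kappa-\varepsilon/2$ we have

$$
\ell_a=M(M+1)+2\kappa(M+1)-\varepsilon-(2M+3)\kappa s+Ds^2 .
$$

Minimize over $s$, and use (E3) and $\kappa^2/D\le1+\eta/4$. This yields

$$
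R(M)\ge2\kappa-7(1+\eta/4)M .
$$

Now $2\kappa/N\to\sqrt{\eta^2+4\eta}$, which exceeds $\beta$. Hence there is $\delta>0$ such that, for large $N$, no minimizer has $m\le\delta$.

*The remaining $M$.* For $m\ge\delta$, dropping the kinetic term in (E1) gives, uniformly in $m$,

$$
\frac{R(M)}N\ge\min_{0<s\le1}F(m,s)-o(1),\qquad F=\sigma+\frac{\eta+\eta^2(1-s)/4}{\sigma},\qquad \sigma=\frac ms .
$$

We claim that $F\ge\beta$, with equality only if $m=m_*$. If $\eta\le1$, or if $\sigma\le1$, this follows from $F\ge\sigma+\eta/\sigma$, in which equality requires $s=1$. If $\eta>1$ and $\sigma>1$, then $s\le1/\sigma$ gives

$$
F-(1+\eta)\ge(\sigma-1)\Big(1-\frac{\eta}{2\sigma}\Big)^2\ge0,
$$

and the first inequality is strict unless $m=1$.

Since $F\to\infty$ as $s\to0$, compactness gives $M_*/N\to m_*$ and $\min R/N\to\beta$. This proves (a).

### 2. Complete collapse for $\eta>1$

Choose $\delta\in(0,1)$ with $1+\eta>2/(1-\delta)$. By (a), it suffices to show that $R(M)>R(N)$ when $j=N-M$ satisfies $1\le j\le\delta N$.

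We have $E(N)=N(N+1)+\varepsilon N$. The Fock state $n_0=N$ gives $E(0)\le N(N+1)-N(N-1)$. The chord between these two points therefore has height at most

$$
N(N+1)+\varepsilon M-j(N-1)
$$

at $M$. In the sector $S_z=M$ we have $j=n_0+2n_-$ and

$$
H=N(N+1)+\varepsilon M+2\varepsilon n_--\hat A^\dagger\hat A .
$$

The Cauchy–Schwarz inequality gives

$$
\hat A^\dagger\hat A\le\frac{n_0(n_0-1)}{\delta}+\frac{4n_+n_-}{1-\delta}.
$$

Hence $H$ exceeds the chord by at least the diagonal operator

$$
n_0\Big[N-1-\frac{n_0-1}{\delta}\Big]+2n_-\Big[\varepsilon+N-1-\frac{2n_+}{1-\delta}\Big].
$$

For large $N$ both brackets are positive, because $n_0\le\delta N$ and $n_+\le N$. Also, $n_0$ and $n_-$ cannot both vanish. So $E(M)$ lies strictly above the chord, which proves (b).

### 3. The outer monopoles for $\eta\le1$

Define

$$
\Gamma=\left[(2M+3-\varepsilon)^2-4\varepsilon(N-M)\right]^{1/2},\qquad a=\tfrac12(2M+3-\varepsilon-\Gamma).
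$$

Then $\Gamma^2/N^2\to4m^2+\eta^2-4\eta$. For a small fixed $\delta>0$ and $\sqrt\eta-\delta\le m\le1$, we therefore have $a\ge0$ and $\Gamma$ of order $N$. All estimates below are uniform on this range.

This choice of $a$ cancels the $x^2$ term, so that

$$
\ell_a=E_1(M)+U,\qquad E_1(M)=M(M+1)+\varepsilon N-a,\qquad U=a(a+\varepsilon)x^4\ge0 .
$$

In the variable $\theta$, the kinetic term in (E2) is $w_\theta^2$. The weight is $e^{-\Phi}=\sin^{2M+1}\!\theta\;e^{k\cos^2\theta}$, with $k=a+\varepsilon/2$. We have

$$
\Phi''=\frac{2M+1}{\sin^2\theta}+2k\cos2\theta\ge2M+1-2k=\Gamma-2 .
$$

The Brascamp–Lieb inequality [18] states that $\Phi''\ge\gamma>0$ implies $\langle w_\theta^2\rangle\ge\gamma\,\mathrm{Var}(w)$. So the kinetic term has a gap of at least $\Gamma-2$ above the constants.

For odd $N-M$, the function $w$ is orthogonal to the constants. Hence

$$
E(M)\ge E_1(M)+\Gamma-2 .
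\tag{E4}
$$

For even $N-M$, the variational principle and Temple's inequality [19], with trial function $w=1$, give

$$
\langle U\rangle-\frac{\langle U^2\rangle-\langle U\rangle^2}{\Gamma-2-\langle U\rangle}\le E(M)-E_1(M)\le\langle U\rangle ,
$$

where the averages use the weight $\Omega$.

This weight is bounded by $e^{-(\Gamma-3)x^2/2}$, and its ratio to this Gaussian tends to one for $x=O(N^{-1/2})$. Dominated convergence gives $\langle U^2\rangle=O(1)$ and $\langle U\rangle=3a(a+\varepsilon)/\Gamma^2+o(1)$. Consequently

$$
E(M)=E_1(M)+c(m)+o(1)\qquad(N-M\text{ even}),
\tag{E5}
$$

with $c$ a continuous function.

Finally, $d^2a/dM^2=O(1/N)$. So for even $N-M$, (E5) gives

$$
E(M+2)-2E(M)+E(M-2)=8+o(1)>0 .
$$

For odd $N-M$, (E4) and (E5) place $E(M)$ above the mean of $E(M\pm1)$ by at least $\Gamma-O(1)>0$. By (a), $M_*$ lies in the range considered. The vertices of the hull from $M_*$ onward are therefore $M_*,M_*+2,\dots,N$, and Theorem 1 gives (c). ∎

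## References

1. M. V. Berry, Proc. R. Soc. Lond. A **392**, 45 (1984); B. Simon, Phys. Rev. Lett. **51**, 2167 (1983).
2. J. Wiemer and F. Zhou, Phys. Rev. B **70** (2004), arXiv:cond-mat/0309312.
3. C. K. Law, H. Pu and N. P. Bigelow, Phys. Rev. Lett. **81**, 5257 (1998); M. Koashi and M. Ueda, Phys. Rev. Lett. **84**, 1066 (2000).
4. T.-L. Ho and S. K. Yip, Phys. Rev. Lett. **84**, 4031 (2000).
5. E. Keçecioğlu and A. Garg, arXiv:cond-mat/0003319.
6. P. Bruno, arXiv:quant-ph/0511186.
7. H. Hu and C. Zhang, Phys. Rev. A **98**, 013627 (2018).
8. T.-L. Ho and C. Li, arXiv:1704.03833.
9. H. Katsura and H. Tasaki, Phys. Rev. Lett. **110**, 130405 (2013).
10. R. Barnett, J. D. Sau and S. Das Sarma, arXiv:1003.2634.
11. A. Lamacraft, arXiv:1101.1006.
12. J. Stenger et al., Nature **396**, 345 (1998).
13. B. Wong, S. Bravyi, D. Gosset and Y. Liu, arXiv:2602.03605.
14. C. Rayudu and J. Takahashi, arXiv:2607.10765; D. Wei, arXiv:2609.26802.
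15. Y. Sun, arXiv:2612.50609, Lemma 3.
16. M. F. Atiyah, R. Bott and L. Gårding, Acta Math. **124**, 109 (1970).
17. L. Gårding, J. Math. Mech. **8**, 957 (1959).
18. H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976).
19. M. Reed and B. Simon, *Methods of Modern Mathematical Physics IV* (Academic Press, 1978), Theorem XIII.5.
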